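\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\od}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
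\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Stochastic integrals with jumps in high dimension]
{Approximation of stochastic integrals with jumps in high dimension:
sharp dimension-free rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how well a stochastic integral with respect to $d$ correlated
martingales with jumps can be approximated by a predictable strategy that makes
$n$ trades on average, when each change of a single coordinate counts as a trade.
For arbitrary integrands, under a regularity and a non-redundancy condition on
the covariance, we determine the optimal trade-off between error and number of
trades up to constants independent of $d$. We then find the minimax $L_2$-error
for delta hedges of payoffs that are Lipschitz in the maximum norm. Its exact
order is $n^{-1/2}\log(2\min\{d,n\})$ for basket options in L\'evy markets,
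$n^{-1/2}\log^2(2n)$ for general payoffs in Brownian markets of unrestricted
dimension, and $n^{-1/4}$ for general payoffs in L\'evy markets of unrestricted
dimension. The upper bounds extend to exponential models. Thus the number of
trades needed for discrete hedging does not grow with the number of assets.
Jumps, which can improve the rate for one asset, can worsen it for many.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and main results}
Let $S=(S^1,\dots,S^d)$ be a square integrable martingale on $[0,1]$, possibly
with jumps, and let $\vartheta$ be a predictable integrand. Replacing $\vartheta$
by a predictable step process $\xi$ produces the error
\[
  \int_0^t(\vartheta_u-\xi_u)\cdot\od S_u,\qquad t\in[0,1].
\]
We write $\|\vartheta-\xi\|$ for its norm in the space of square integrable
martingales. In finance $\vartheta$ is a hedging strategy, and every change of one
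coordinate of $\xi$ is an order that has to be paid for. If $N(\xi)$ is the total
number of these orders, the quantities of interest are
\[
  e_n(\vartheta):=\inf_{\E N(\xi)\le n}\|\vartheta-\xi\|,\qquad
  V(\vartheta,\la):=\inf_\xi\big\{\|\vartheta-\xi\|^2+\la^2\,\E N(\xi)\big\}.
\]

For one asset the typical rate is $n^{-1/2}$. It improves to $n^{-1/\alpha}$ in
pure-jump models of index $\alpha\in(1,2)$, see Rosenbaum and Tankov \cite{RT}
and Thuan \cite{Th}. The direct way to use such results for $d$ assets is to give
$n/d$ trades to each of them. For a basket option in a diffusion model this
yields $\sqrt{d/n}$, which says nothing unless $n$ is much larger than $d$. We ask
what the true dependence on $d$ is, and we answer with matching upper and lower
bounds.

Our first result is a \textbf{characterization for arbitrary integrands}. For a
dyadic interval $I$ of length $h$, let $\vartheta_I$ be $\sqrt h$ times the
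difference between the means of $\vartheta$ over $I$ and over the preceding
interval. Let $\kappa_\la(x)$ be the value of the static problem of approximating
a portfolio $x\in\R^d$ when one pays the residual variance plus $\la^2$ for each
asset used. Put
\[
  \Psi(\vartheta,\la):=\E\sum_I\kappa_\la(\vartheta_I).
\]
Suppose the covariance of $S$ is regular and no asset is nearly redundant.
Theorem~\ref{th:char} then shows, for every $s>0$ and with constants independent
of $d$ and $\vartheta$, that
\begin{equation}\label{eq:i1}
  \sup_{n>0}n^se_n(\vartheta)\sim
  \Big(\sup_{\la>0}\la^{-\frac{4s}{2s+1}}\Psi(\vartheta,\la)\Big)^{s+\frac12}.
\end{equation}
It also determines $V(\vartheta,\la)$ at each fixed $\la$ and describes a strategy
that is optimal up to a constant factor. A $d$-dimensional non-Markovian impulse
control problem is thereby reduced to scalar problems and static ones.

The second result is a \textbf{transfer from one asset to many}. Suppose an equally
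weighted index with one common factor is traded through its constituents, so that
$\vartheta=(X/d,\dots,X/d)$. For every square integrable predictable $X$,
Theorem~\ref{th:tensor} gives
\begin{equation}\label{eq:i2}
  V(\vartheta,\la)\sim\sum_{k=1}^dk^{-2}\,V_{\rm sc}(X,k\la),
\end{equation}
where $V_{\rm sc}$ is the one-asset functional. The upper bound holds for any
dependence between the assets, and in $L_p$ for $p\ge2$. As a consequence, the
pure-jump rate $n^{-1/\alpha}$ turns into
$n^{-1/\alpha}\min\{d,n\}^{1/\alpha-1/2}$. The benefit of jumps appears only after
the number of trades exceeds the number of assets.

The third result gives the \textbf{minimax rates}. Consider L\'evy martingales
whose coordinates have variance at most one, and payoffs that are $1$-Lipschitz in
the maximum norm. Up to scaling, these include basket, spread, best-of and
worst-of options. By Theorem~\ref{th:minimax}, the worst-case value of $e_n$ for
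the delta hedge has the following exact order.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Payoffs & Markets & Order of $\sup e_n$\\ \hline
basket options & L\'evy, dimension $d$ & $n^{-1/2}\log(2\min\{d,n\})$\\
all Lipschitz payoffs & Brownian, all dimensions & $n^{-1/2}\log^2(2n)$\\
all Lipschitz payoffs & L\'evy, all dimensions & $n^{-1/4}$\\ \hline
\end{tabular}
\end{center}
No assumption is made on the correlations. In a Brownian market, accuracy
$\varepsilon$ therefore needs only of the order of
$\varepsilon^{-2}\log^4(1/\varepsilon)$ trades in total, however many assets there
are, and the power $4$ is optimal. The upper bounds carry over to Black--Scholes
and exponential L\'evy models (Theorem~\ref{th:exp}).

\subsection{Literature overview}
For one continuous asset, Geiss and Geiss \cite{GG} showed that random time-nets
cannot beat $n^{-1/2}$, and Fukasawa \cite{Fu} found the sharp asymptotic constant.
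With jumps, \cite{RT} optimizes over hitting-time rules. The article \cite{Th},
which is our starting point, obtains upper bounds in weighted BMO and in $L_p$ for
a Riemann scheme with a jump correction. It treats one asset and leaves lower
bounds aside.

For several assets, Hujo \cite{Hu} and Gobet and Landon \cite{GL} count dates at
which the whole portfolio is rebalanced. Similarly, Altarovici, Muhle-Karbe and
Soner \cite{AMS} charge one fixed cost per date. Liu \cite{Li} allows a fixed cost
for each asset and solves the case of uncorrelated assets, where the problem
splits. Cai, Rosenbaum and Tankov \cite{CRT} give asymptotic lower bounds for
general costs through an ergodic control problem in $\R^d$. In all these works the
dimension is fixed. Lamberton and Lapeyre \cite{LL} hedge an index with few assets,
but trade them continuously.

\subsection{Comparison to other works}
We know of no earlier rate for the total number of single-asset trades that is
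uniform in $d$, and of no lower bound that captures the dependence on $d$. Our
estimates hold for all $n$, but they identify orders and not exact constants. The
correction term in \cite{Th} uses a jump at the instant it occurs, whereas all our
strategies are predictable. We work in $L_2$ and $L_p$ because dimension-free BMO
estimates are false (Remark~\ref{rem:bmo}).

Several ideas are borrowed. Sparse portfolios come from Maurey's sampling argument
\cite{Pi1}. Its use across scales in Theorem~\ref{th:tensor} follows the multilevel
Monte Carlo principle \cite{HS,Gi}. The pairing of a Jackson with a Bernstein
inequality is the classical method of nonlinear approximation \cite{De}; we apply
it to an expansion that looks only into the past. In the Brownian minimax theorem,
one logarithm comes from Pisier's bound on the Gaussian projection \cite{Pi3}. The
sine test functions that prove its necessity are modelled on Bourgain's example
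\cite{Bo}, see also \cite{IRRRY}.

\subsection{Structure of the article}
Section~\ref{s:prel} fixes the setting. The general theorems are stated in
Section~\ref{s:main} and the applications in Section~\ref{s:levy}. Their proofs
occupy Section~\ref{s:proofs}, except for two minimax lower bounds, which are
proved in Section~\ref{s:lower}. Appendix~\ref{s:app} contains the deterministic
facts about the expansion.

\section{Preliminaries}\label{s:prel}

\subsection{Notations and conventions}
The filtration $(\F_t)_{t\in[0,1]}$ satisfies the usual conditions. Functions and
processes are extended by zero to negative times. For $x\in\R^d$ we write $|x|_q$
for the $\ell_q$-norm and $|x|_0$ for the number of non-zero coordinates. Put
$\one:=(1,\dots,1)^\top$. For a positive semidefinite matrix $A$ let
$|x|_A^2:=x^\top Ax$. If $A_{ii}\le1$ for all $i$, then $|x|_A\le|x|_1$.
Inequalities between matrices refer to quadratic forms, $\diag A$ is the diagonal
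part of $A$, and $\circ$ is the entrywise product.

The logarithm is the natural one. The letter $c$ denotes positive constants, which
are absolute unless stated otherwise. We write $a\sim b$ for $a/c\le b\le ca$.
\emph{No constant depends on $d$.}

\subsection{Strategies and their cost}
Throughout, $S$ is an $\R^d$-valued square integrable martingale with
$\od\langle S^i,S^j\rangle_t=\Sigma^{ij}_t\od t$. For a predictable $\zeta$ put
\[
  \|\zeta\|^2:=\E\int_0^1|\zeta_t|_{\Sigma_t}^2\,\od t,\qquad
  \|\zeta^i\|^2:=\E\int_0^1(\zeta^i_t)^2\,\Sigma^{ii}_t\,\od t .
\]
A \emph{simple strategy} is a predictable process $\xi$ with $\xi_0=0$ whose paths
are left-continuous step functions with finitely many steps. Its number of trades is
\[
  N(\xi):=\sum_{i=1}^dN(\xi^i),\qquad
  N(\xi^i):=\#\{t\in[0,1):\xi^i_{t+}\ne\xi^i_t\}.
\]
The infima defining $e_n(\vartheta)$ and $V(\vartheta,\la)$, for real $n,\la>0$,
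run over all simple strategies. We write $V^i$ for the functional $V$ of the single
asset $S^i$. Directly from the definitions,
\begin{equation}\label{eq:conv}
  V(\vartheta,\la)\le e_n(\vartheta)^2+\la^2n,\qquad\quad
  V(\vartheta,\la)<\la^2n\ \Longrightarrow\ e_n(\vartheta)\le\la\sqrt n .
\end{equation}
Moreover $V(\vartheta,\la)\le V(\vartheta,2\la)\le4V(\vartheta,\la)$, and for a
simple $\xi$,
\begin{equation}\label{eq:tri}
  V(\vartheta+\zeta+\xi,\la)\le2V(\vartheta,\la)+2\|\zeta\|^2+\la^2\E N(\xi).
\end{equation}
Since $\p(\xi\ne0)\le\E N(\xi)$, we have $V(\vartheta,\la)>0$ unless
$\|\vartheta\|=0$. So the infimum is always attained up to a factor $2$.

\subsection{The class of approximated stochastic integrals}
Two conditions on the covariance will be used.
\begin{enumerate}[\quad]
\item[\textbf{[Q1]}] There is an integrable random positive semidefinite matrix $Q$
such that $Q_t:=\E[Q|\F_t]$ satisfies $\Sigma_t\le Q_t$, $\p\otimes\od t$-a.e.
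\item[\textbf{[Q2]}] For some $K\ge1$ we have $Q_t\le K\Sigma_t$,
$\p\otimes\od t$-a.e., and for all $t$ and $i$, a.s.,
\[
  \diag Q_t\le KQ_t,\qquad Q^{ii}_t\le K\big(\E[\sqrt{Q^{ii}}\,|\F_t]\big)^2 .
\]
\end{enumerate}
The first displayed inequality says that no asset is nearly replicated by the
others. The second is a reverse H\"older inequality. Upper bounds will need only
[Q1]. A predictable $\vartheta$ is \emph{admissible} if its paths are square
integrable and $\E\int_0^1|\vartheta_t|_Q^2\od t<\infty$. We often use that
$\E|x|_Q^2=\E|x|_{Q_t}^2$ for an $\F_t$-measurable vector $x$. Under [Q1] and [Q2],
\begin{equation}\label{eq:diag}
  \E\int_0^1|\zeta_t|_Q^2\od t\le K\|\zeta\|^2,\qquad
  \sum_i\|\zeta^i\|^2\le K^2\|\zeta\|^2 .
\end{equation}

\begin{exam}\label{ex:Q}
(1) For a L\'evy martingale with covariance matrix $C$, take $Q=C$. Then [Q2] says
that the eigenvalues of the correlation matrix are at least $1/K$.

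(2) Let $S^i=\mathcal E(Z^i)>0$ be the stochastic exponentials of a L\'evy
martingale $Z$ with covariance matrix $C$, where $C_{ii}\le1$. Let $H_t$ be the
diagonal matrix with entries $S^i_t$, and put $C(u):=(C_{ij}\e^{uC_{ij}})_{i,j}$.
For $Q:=H_1CH_1$ we get
\[
  \Sigma_t=H_{t-}CH_{t-},\qquad Q_t=H_t\,C(1-t)\,H_t .
\]
By Schur's product theorem $C(u)$ increases with $u$, so [Q1] always holds. If
$\diag C\le K_0C$ and $C\circ C\le K_0C$, then $C(1)\le\e^{K_0}C$, and [Q2] holds
with $K$ depending only on $K_0$. This covers
$C=\rho\,\Id+(1-\rho)\one\one^\top$ with $\rho\in(0,1]$.
\end{exam}

\begin{rema}
Add to $S$ a drift $\int\Sigma_tb_t\od t$ with
$\int_0^1|b_t|_{\Sigma_t}^2\od t\le\beta^2$. By the inequalities of Doob and
Cauchy--Schwarz, the running maximum of the absolute error has $L_2$-norm at most
$(2+\beta)\|\vartheta-\xi\|$. Hence our $L_2$ upper bounds extend to such
semimartingales.
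\end{rema}

\section{Approximation via sparse causal expansions}\label{s:main}

\subsection{The characterization}
Let $\cD_j$ consist of the intervals $(k2^{-j},(k+1)2^{-j}]$ with $0\le k<2^j$, and
put $\cD:=\bigcup_{j\ge1}\cD_j$. An interval $I$ has length $h$ and right endpoint
$t_I$. We call $(I-h)\cup I$ its \emph{window}.

\begin{defi}
Put $\psi_I:=h^{-1/2}(1_I-1_{I-h})$ and
$\vartheta_I:=\int\psi_I(t)\vartheta_t\od t$. Define
\[
  \kappa_\la(x;A):=\min_{y\in\R^d}\big\{|x-y|_A^2+\la^2|y|_0\big\},\qquad
  \Psi(\vartheta,\la):=\E\sum_{I\in\cD}\kappa_\la(\vartheta_I;Q_{t_I}).
\]
\end{defi}

On each of the finitely many supports this is a least squares problem. So a
minimizer exists and can be chosen Borel in $(x,A)$. Clearly
\begin{equation}\label{eq:kappa}
  \kappa_\la(x;A)\le\min\{|x|_A^2,\,d\la^2\},\qquad
  \kappa_\la(x+x';A)\le2\kappa_\la(x;A)+2\kappa_\la(x';A).
\end{equation}

\begin{theo}\label{th:char}
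Assume {\rm[Q1]} and let $\vartheta$ be admissible.
\begin{enumerate}[\rm(1)]
\item For all $\la>0$ we have $V(\vartheta,\la)\le c\,\Psi(\vartheta,\la)$.
\item Assume {\rm[Q2]}. Fix $\la>0$ and put $D:=\sum_iV^i(\vartheta^i,\la)$. Let
$\eta$ be any simple strategy with
$\sum_i\|\vartheta^i-\eta^i\|^2+\la^2\E N(\eta)\le2D$. Then
\[
  V(\vartheta,\la)\sim D+\Psi(\vartheta-\eta,\la),
\]
with constants depending only on $K$.
\item Assume {\rm[Q2]}. Then \eqref{eq:i1} holds for every $s>0$, with constants
depending only on $K$ and $s$.
\end{enumerate}
\end{theo}

The strategy behind (2) has two parts. Each asset is first tracked on its own,
which gives $\eta$. Then, at time $t_I$, one computes a sparse approximation of the
coefficient $(\vartheta-\eta)_I$ and holds fixed multiples of it during the next
four intervals of length $h$.

\begin{exam}
Let $\Sigma_t=Q=C$ be constant and satisfy [Q2]. Let $\vartheta=\Gamma W$ for a
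matrix $\Gamma$ and a standard Brownian motion $W$. Then $\vartheta_I$ has the law
of $a_I\Gamma W_1$ with $a_I\sim h$. Since
$\kappa_\la(ax;C)=a^2\kappa_{\la/a}(x;C)$, we get
$\Psi(\vartheta,\la)\sim\sum_{j\ge1}2^{-j}\E\kappa_{2^j\la}(\Gamma W_1;C)$. Thus
\eqref{eq:i1} gives
\[
  \sup_{n>0}\sqrt n\,e_n(\vartheta)\sim
  \E\int_0^\infty\kappa_\mu(\Gamma W_1;C)\,\frac{\od\mu}{\mu^2}.
\]
This identifies the constant in the rate $n^{-1/2}$, for every $\Gamma$, up to a
factor depending only on $K$.
\end{exam}

\subsection{From one asset to many}
For $p\in[2,\infty)$ put $\|\zeta\|_p:=\|\int_0^1\zeta\cdot\od S\|_{L_p}$ if the
integral process is a martingale, and $\|\zeta\|_p:=\infty$ otherwise. Define $V_p$
and $V_p^i$ with this norm, so that $V_2=V$. For a scalar predictable $X$ let
\[
  V_{\rm sc}(X,\mu):=\inf_{\eta\text{ simple}}
  \Big\{\E\int_0^1(X_t-\eta_t)^2\od t+\mu^2\E N(\eta)\Big\}.
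\]

\begin{theo}\label{th:tensor}
\begin{enumerate}[\rm(1)]
\item Let $\vartheta^i=w_iX^i$, where $w_i>0$, $\sum_iw_i=1$ and
$\|X^i\|_p<\infty$. Without any assumption on the dependence between the assets,
\[
  V_p(\vartheta,\la)\le c\,p\sum_{i=1}^dw_i
  \sum_{1\le k\le1/w_i}k^{-2}\,V^i_p(X^i,k\la),\qquad\la>0 .
\]
\item Let $\frac12(\Id+\one\one^\top)\le\Sigma_t\le\Id+\one\one^\top$. For every
predictable $X\in L_2(\p\otimes\od t)$ and every $\la>0$, the integrand
$\vartheta=X\one/d$ satisfies \eqref{eq:i2} with absolute constants.
\end{enumerate}
\end{theo}

For instance, suppose $V_p^i(X^i,\mu)\le\mu$ for all $i$ and $\mu$, which is the
scalar rate $n^{-1/2}$. Then (1) gives an $L_p$-error of at most
$cp\,n^{-1/2}\big(1+\sum_iw_i\log(1/w_i)\big)$. The price of dimension is at most
the entropy of the weights.

\begin{rema}\label{rem:bmo}
There is no such result in BMO. Let $S$ be a L\'evy martingale whose L\'evy measure
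charges every point of $\{-1,1\}^d$. An error of $\mathrm{BMO}_2$-norm at most
$1/2$ has jumps of size at most $1/2$, which forces $|\vartheta-\xi|_1\le1/2$ a.e.
Even for $\vartheta\equiv\one/d$ this takes $d/2$ trades.
\end{rema}

\section{Applications to L\'evy models}\label{s:levy}

\subsection{Minimax rates for Lipschitz payoffs}
Let $\cM_d$ be the set of pairs $(S,g)$ with the following properties. The process
$S$ is an $\R^d$-valued L\'evy martingale with $S_0=0$ and $\E(S^i_1)^2\le1$, in
its natural filtration. The function $g$ satisfies $|g(x)-g(y)|\le|x-y|_\infty$ and
is a.s.\ differentiable at $S_1$. The \emph{delta hedge} $\vartheta^g$ is the
left-continuous version of $\E[\nabla g(S_1)|\F_t]$.

Let $\cM_d^{\rm Br}$ be the subclass where $S$ is continuous. Let $\cM_d^{\rm ba}$
be the subclass of basket options $g(x)=g_0(\ip wx)$, where $|w|_1\le1$ and $g_0$
is $1$-Lipschitz.

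\begin{theo}\label{th:minimax}
For all $n\ge1$ and $d\ge1$, with absolute constants,
\begin{align}
  \sup_{\cM_d^{\rm ba}}e_n(\vartheta^g)&\sim\frac{\log(2(d\wedge n))}{\sqrt n},
  \label{eq:m1}\\
  \sup_{d\ge1}\ \sup_{\cM_d^{\rm Br}}e_n(\vartheta^g)&\sim\frac{\log^2(2n)}{\sqrt n},
  \label{eq:m2}\\
  \sup_{d\ge1}\ \sup_{\cM_d}e_n(\vartheta^g)&\sim\frac1{n^{1/4}}.
  \label{eq:m3}
\end{align}
\end{theo}

In the exponential model of Example~\ref{ex:Q}(2), the delta hedge is the
left-continuous version of $(\E[\partial_ig(S_1)S^i_1|\F_t]/S^i_t)_{i\le d}$. Its
natural size is the gross exposure at maturity,
$\mathcal G:=\|\sum_i|\partial_ig(S_1)|S^i_1\|_{L_2}$.

\begin{theo}\label{th:exp}
Let $S$ be as in Example~\ref{ex:Q}{\rm(2)}, with no condition on $C$ other than
$C_{ii}\le1$, and let $g$ be as above. For $n\ge1$ the delta hedge satisfies
$e_n\le c\,\mathcal G\,n^{-1/4}$. In the Black--Scholes case
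$e_n\le c\,\mathcal G\,n^{-1/2}\log^2(2n)$. For a basket option
$e_n\le c\,n^{-1/2}\log(2(d\wedge n))$, with or without jumps.
\end{theo}

\subsection{Index options}
The logarithm in \eqref{eq:m1} is already present in the most ordinary example.
Write $\bar S:=d^{-1}\sum_iS^i$ for the index.

\begin{coro}\label{cor:index}
The following hold for all $n,d\ge1$.
\begin{enumerate}[\rm(1)]
\item Let $S$ be a Brownian motion with covariance
$\frac d{d+1}(\Id+\one\one^\top)$, and let $g_0$ be Lipschitz and not affine. With
constants depending only on $g_0$, the delta hedge of $g_0(\bar S_1)$ satisfies
\[
  e_n\sim n^{-1/2}\log(2(d\wedge n)).
\]
\item Let $\alpha\in[1,2)$ and $S^i=Z^0+Z^i$. Here $Z^0,\dots,Z^d$ are independent
pure-jump L\'evy martingales with L\'evy measure
$\nu(\od z)=\frac{2-\alpha}2|z|^{-1-\alpha}1_{\{|z|\le1\}}\od z$. With constants
depending only on $\alpha$, the delta hedge $\bar S_-\one/d$ of $\bar S_1^2/2$
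satisfies
\[
  e_n\sim n^{-1/\alpha}(d\wedge n)^{1/\alpha-1/2}.
\]
\end{enumerate}
\end{coro}

\section{Proofs of results in Sections \ref{s:main} and \ref{s:levy}}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:char}}
We begin with two lemmas. The first is Maurey's argument.

\begin{lemm}\label{l:maurey}
For $x,y\in\R^d$ and $\tau\in(0,1]$,
\[
  \kappa_\la(x;A)\le|x-y|_A^2+2\la^{2-\tau}\sum_i\big(|y_i|\sqrt{A_{ii}}\big)^\tau .
\]
\end{lemm}

\begin{proof}
Put $b_i:=|y_i|\sqrt{A_{ii}}$ and $q_i:=\min\{1,b_i/\la\}$. Independently for each
$i$, let $y'_i=y_i/q_i$ with probability $q_i$, and $y'_i=0$ otherwise. Coordinates
with $b_i=0$ do not affect the seminorm. The mean of $|x-y'|_A^2+\la^2|y'|_0$ is
\[
  |x-y|_A^2+\sum_{b_i>0}\big(b_i^2(1/q_i-1)+\la^2q_i\big).
\]
Each summand is at most $\min\{2\la b_i,\la^2\}\le2\la^{2-\tau}b_i^\tau$.
\end{proof}

For $\tau\in(0,1]$ define
\[
  B_\tau(\zeta):=\E\sum_{I\in\cD}\sum_i|\zeta^i_I|^\tau(Q^{ii}_{t_I})^{\tau/2}.
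\]
This functional is subadditive. Lemma~\ref{l:maurey}, \eqref{eq:kappa},
Lemma~\ref{l:frame}(1) and \eqref{eq:diag} show that, under [Q2],
\begin{equation}\label{eq:split}
  \Psi(\vartheta,\la)\le cK\|\vartheta-\zeta\|^2+4\la^{2-\tau}B_\tau(\zeta)
  \qquad\text{for every simple }\zeta .
\end{equation}

\begin{lemm}\label{l:bern}
Assume {\rm[Q1]} and {\rm[Q2]}. For every simple $\zeta$ and $\mu>0$,
\[
  \mu^{2-\tau}B_\tau(\zeta)\le c(K,\tau)\Big(\sum_i\|\zeta^i\|^2+\mu^2\E N(\zeta)\Big).
\]
\end{lemm}

\begin{proof}
Let $Y:=\sqrt{Q^{ii}}$. H\"older's inequality gives
$\E[Y|\F_t]^{2-\tau}\le\E[Y^\tau|\F_t]\,(Q^{ii}_t)^{1-\tau}$. Together with [Q2]
this yields $(Q^{ii}_t)^{\tau/2}\le K\E[Y^\tau|\F_t]$. As $\zeta_I$ is
$\F_{t_I}$-measurable,
\[
  B_\tau(\zeta)\le K\,\E\sum_i\sum_I\big|\sqrt{Q^{ii}}\,\zeta^i_I\big|^\tau .
\]
Apply Lemma~\ref{l:frame}(3) to each path of $\sqrt{Q^{ii}}\,\zeta^i$, and use
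$\E\int_0^1Q^{ii}(\zeta^i_t)^2\od t\le K\|\zeta^i\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
(1) Let $y_I$ be an $\F_{t_I}$-measurable minimizer for
$\kappa_\la(\vartheta_I;Q_{t_I})$. With $\chi_I$ and $P_m$ from
Appendix~\ref{s:app}, put
\[
  \xi:=\sum_{j=1}^m\sum_{I\in\cD_j}y_I\chi_I\qquad\text{on }[0,1].
\]
Each $\chi_I$ is left-continuous, vanishes up to time $t_I$ and has at most four
jumps. So $\xi$ is a simple strategy with $N(\xi)\le4\sum_I|y_I|_0$. We apply
Lemma~\ref{l:frame}(1) and (2) pathwise, with the seminorm $|\cdot|_Q$:
\[
  \|P_m\vartheta-\xi\|^2\le\E\int_0^1|P_m\vartheta-\xi|_Q^2\od t
  \le c\,\E\sum_I|\vartheta_I-y_I|_Q^2
  =c\,\E\sum_I|\vartheta_I-y_I|_{Q_{t_I}}^2 .
\]
Also $\|\vartheta-P_m\vartheta\|\to0$ by dominated convergence. Let $m\to\infty$.

(2) The upper bound follows from \eqref{eq:tri} and from (1) applied to
$\vartheta-\eta$. For the lower bound, take a simple $\xi$ and put
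$U:=\|\vartheta-\xi\|^2+\la^2\E N(\xi)$. By \eqref{eq:diag},
\[
  D\le\sum_i\|\vartheta^i-\xi^i\|^2+\la^2\E N(\xi)\le K^2U .
\]
Hence $\zeta:=\xi-\eta$ satisfies $\sum_i\|\zeta^i\|^2+\la^2\E N(\zeta)\le6K^2U$.
Now \eqref{eq:split} for $\vartheta-\eta$ and Lemma~\ref{l:bern}, both with
$\tau=1$, give $\Psi(\vartheta-\eta,\la)\le c(K)U$.

(3) Here constants depend on $K$ and $s$. Put $\gamma:=4s/(2s+1)\in(0,2)$ and
\[
  a:=\sup_nn^se_n(\vartheta),\qquad b:=\sup_\la\la^{-\gamma}V(\vartheta,\la).
\]
Using \eqref{eq:conv} with $n=(a/\la)^{2/(2s+1)}$ gives $b\le2a^{2/(2s+1)}$. Using
it with $\la=(2b/n)^{s+1/2}$ gives $a\le(2b)^{s+1/2}$. So $a\sim b^{s+1/2}$. In view
of (1) it remains to prove $\Psi(\vartheta,\la)\le cb\la^\gamma$.

For $k\ge0$ choose a simple $\xi_k$ with
$\|\vartheta-\xi_k\|^2+4^k\la^2\E N(\xi_k)\le2V(\vartheta,2^k\la)$. Then
$\p(\xi_k\ne0)\le2\cdot4^{-k}\la^{-2}\|\vartheta\|^2$, so a.s.\ $\xi_k=0$ for large
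$k$. Therefore $\xi_0=\sum_k(\xi_k-\xi_{k+1})$. Take $\tau:=1-\gamma/2$.
Lemma~\ref{l:bern} with $\mu=2^k\la$, together with \eqref{eq:diag}, gives
\[
  \la^{2-\tau}B_\tau(\xi_k-\xi_{k+1})\le c\,2^{-k(2-\tau)}V(\vartheta,2^k\la)
  \le c\,2^{-k\tau}b\la^\gamma .
\]
Sum over $k$ and apply \eqref{eq:split} with $\zeta=\xi_0$.
\end{proof}

The proof of (1) uses only $\Sigma$ and not $S$ itself. With $d=1$ and $\Sigma=Q=1$
it gives the right-hand inequality in
\begin{equation}\label{eq:scalar}
  \frac14\sup_{j\ge1}\E\sum_{I\in\cD_j}\min\{X_I^2,\mu^2\}\le V_{\rm sc}(X,\mu)
  \le c\,\E\sum_{I\in\cD}\min\{X_I^2,\mu^2\}.
\end{equation}
For the left-hand one, note that $\eta_I=0$ unless $\eta$ jumps in the interior of
the window of $I$. So at most $2N(\eta)$ coefficients of $\eta$ on a given level are
non-zero. Moreover $\sum_{I\in\cD_j}(X-\eta)_I^2\le4\int_0^1(X-\eta)^2\od t$.

\subsection{Proof of Theorem \ref{th:tensor}}
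(1) Put $L_i:=\lfloor\log_2(1/w_i)\rfloor$ and $v_{il}:=2V^i_p(X^i,2^l\la)$. For
$0\le l\le L_i$ choose scalar simple strategies $\eta_{il}$ with
\[
  \|X^i-\eta_{il}\|_p^2+4^l\la^2\E N(\eta_{il})\le v_{il}.
\]
On an auxiliary space with expectation $\E'$, take independent Bernoulli variables
$\beta_{il}$ with means $2^lw_i$. Define
\[
  \xi^i:=w_i\eta_{iL_i}+\sum_{l<L_i}2^{-l}\beta_{il}(\eta_{il}-\eta_{i,l+1}).
\]
Then $\E'\xi^i=w_i\eta_{i0}$, so $\|\vartheta-\E'\xi\|_p^2\le\sum_iw_iv_{i0}$ by
convexity. Independent centred $L_p$-valued variables satisfy
$\E'\|\sum Y_k\|_{L_p}^2\le cp\sum\E'\|Y_k\|_{L_p}^2$, by symmetrization and
Khintchine's inequality. Hence
\[
  \E'\|\xi-\E'\xi\|_p^2\le cp\sum_iw_i\sum_{l<L_i}2^{-l}(v_{il}+v_{i,l+1}).
\]
Since $2^{-L_i}\le2w_i$, we also have
\[
  \la^2\E'\E N(\xi^i)\le2w_i2^{-L_i}v_{iL_i}
  +w_i\sum_{l<L_i}2^{-l}(v_{il}+v_{i,l+1}).
\]
Fixing a suitable realization of $(\beta_{il})$ gives
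$V_p(\vartheta,\la)\le cp\sum_iw_i\sum_{l\le L_i}2^{-l}v_{il}$. Finally,
$2^{-l}v_{il}\le c\sum_{2^{l-1}<k\le2^l}k^{-2}V^i_p(X^i,k\la)$.

(2) The upper bound is contained in (1), because $V^i\le2V_{\rm sc}$. For the lower
bound let $\|\cdot\|_{\rm sc}$ be the norm of $L_2(\p\otimes\od t)$. Take a simple
$\xi$ with $U:=\|\vartheta-\xi\|^2+\la^2\E N(\xi)<\infty$, and put
$r^i:=\xi^i-X/d$. The lower bound on $\Sigma$ yields
\[
  \Big\|\sum_ir^i\Big\|_{\rm sc}^2
  +\sum_i\big(\|r^i\|_{\rm sc}^2+\la^2\E N(\xi^i)\big)\le2U .
\]
So some index $m$ has $\|r^m\|_{\rm sc}^2+\la^2\E N(\xi^m)\le2U/d$. The simple
strategies $\zeta^i:=\xi^i-\xi^m=r^i-r^m$ then satisfy
$\sum_i(\|\zeta^i\|_{\rm sc}^2+\la^2\E N(\zeta^i))\le8U$. Put $Y:=\sum_i\zeta^i$.
Lemma~\ref{l:frame}(3) with $\tau=1$, applied to each $\zeta^i$, gives
$\la\,\E\sum_I|Y_I|\le cU$.

We have $X=Y-\sum_ir^i+d\,\xi^m$. By \eqref{eq:tri} and \eqref{eq:scalar},
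\[
  V_{\rm sc}(X,k\la)\le c\,\E\sum_I\min\{Y_I^2,k^2\la^2\}+4U+2k^2U/d .
\]
Divide by $k^2$, sum over $k\le d$, and use
$\sum_{k\ge1}\min\{x^2/k^2,\la^2\}\le2\la|x|$. This gives
$\sum_{k\le d}k^{-2}V_{\rm sc}(X,k\la)\le cU$. \qed

\subsection{Proof of the upper bounds in Theorems \ref{th:minimax} and \ref{th:exp}}
We use two classical facts. Let $\cX$ be a finite-dimensional normed space, let
$G,G'$ be independent standard Gaussian vectors in $\R^m$, and let
$\varphi:\R^m\to\cX$ with $\varphi(G)\in L_2(\cX)$. If $\varphi$ is smooth, the
Maurey--Pisier inequality \cite[Theorem 2.2]{Pi2} states that
\begin{equation}\label{eq:MP}
  \|\varphi(G)-\E\varphi(G)\|_{L_2(\cX)}\le\tfrac\pi2\|D\varphi(G)G'\|_{L_2(\cX)} .
\end{equation}
If a Euclidean norm satisfies $|\cdot|\le\|\cdot\|_\cX\le\Delta|\cdot|$, then
Pisier's theorem \cite[Theorem 2.5]{Pi3} states that
\begin{equation}\label{eq:Pis}
  \Big\|\sum_iG'_i\,\E[G_i\varphi(G)]\Big\|_{L_2(\cX)}
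  \le c(1+\log\Delta)\|\varphi(G)\|_{L_2(\cX)} .
\end{equation}

\begin{prop}\label{p:mart}
Let $M$ be an $\R^d$-valued martingale with $\E|M_1|_1^2\le1$. Let $A$ be a
deterministic positive semidefinite matrix with $A_{ii}\le1$, and let
$\la\in(0,1]$. Then $\E\sum_I\kappa_\la(M_I;A)$ is at most
\begin{enumerate}[\rm(1)]
\item $c\la\log(2(d\wedge\la^{-1}))$, if $\sum_i\|M^i_1\|_{L_2}\le1$;
\item $c\la\log^2(2/\la)$, if $M_1=f(W_1)$ for a standard $(\F_t)$-Brownian motion
$W$ of any dimension;
\item $c\la^{2/3}$ in all cases.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Psi_j$ be the contribution of $\cD_j$, and let $h=2^{-j}$. We have
\begin{equation}\label{eq:MI}
  M_I=h^{-1/2}\int_I(M_t-M_{t-h})\od t .
\end{equation}
Orthogonality of increments gives $\E|M_I|_A^2\le h\,\E|M_{t_I}-M_{t_I-2h}|_A^2$,
and hence
\begin{equation}\label{eq:level}
  \sum_{I\in\cD_j}\E|M_I|_A^2\le2h\,\E|M_1|_A^2 .
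\end{equation}
With \eqref{eq:kappa} this shows $\Psi_j\le\min\{2h,\,d\la^2/h\}$. In each case we
find one more bound for $\Psi_j$. The assertion then follows by summing the minimum
of the three bounds over $j$.

(1) By Lemma~\ref{l:maurey}, $\Psi_j\le2\la\sum_{I\in\cD_j}\E|M_I|_1$.
Cauchy--Schwarz and \eqref{eq:level} for the coordinate $M^i$ give
$\sum_{I\in\cD_j}\E|M^i_I|\le\sqrt2\|M^i_1\|_{L_2}$. So $\Psi_j\le3\la$.

(3) Here we use $\E|M_I|_1\le2\sqrt h$ instead, and get $\Psi_j\le4\la h^{-1/2}$.

(2) At the cost of a factor $2$ we may replace $A$ by $(A+\Id)/2$, so that
$|\cdot|_A$ is a norm. Let $\cX$ be $\R^d$ with the norm
\[
  \|x\|_\cX:=\inf_y\big\{|y|_1+\la^{-1}|x-y|_A\big\}.
\]
Then $|x|_A\le\|x\|_\cX\le\la^{-1}|x|_A$ and $\|x\|_\cX\le|x|_1$.
Lemma~\ref{l:maurey} gives $\kappa_\la(x;A)\le\la^2\|x\|_\cX^2+2\la\|x\|_\cX$.

Put $\ell:=\log(2/\la)$. Fix $t\in(h,1)$ and let $u(x):=\E f(x+\sqrt{1-t}\,G)$, so
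that $M_t=u(W_t)$. We have
$\sqrt{1-t}\,\partial_iu(x)=\E[G_if(x+\sqrt{1-t}\,G)]$. Apply \eqref{eq:MP}
conditionally on $W_{t-h}$, and then \eqref{eq:Pis} conditionally on $W_t$:
\[
  \|M_t-M_{t-h}\|_{L_2(\cX)}\le\tfrac\pi2\sqrt h\,\|Du(W_t)G'\|_{L_2(\cX)}
  \le c\,\ell\sqrt{\frac h{1-t}}\,\|f(W_1)\|_{L_2(\cX)} .
\]
The last norm is at most $1$. For $t<h$ the left-hand side is at most $1$. By
\eqref{eq:MI} we obtain $\sum_{I\in\cD_j}\|M_I\|_{L_2(\cX)}\le c\ell$. As
$\|M_I\|_{L_2(\cX)}\le2$, it follows that $\Psi_j\le c\la\ell$.
\end{proof}

For $(S,g)\in\cM_d$ we have $|\nabla g|_1\le1$. Apply Theorem~\ref{th:char}(1) and
Proposition~\ref{p:mart} to $M_t=\E[\nabla g(S_1)|\F_t]$, with $A=Q$ the covariance
matrix of $S_1$. Let $r_n$ be the claimed rate, and put $\la:=ar_n/\sqrt n$ with a
large absolute constant $a$. If $\la\le1$, we get $V(\vartheta^g,\la)<\la^2n$, and
\eqref{eq:conv} gives $e_n\le ar_n$. If $\la>1$, the strategy $\xi=0$ gives
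$e_n\le1\le ar_n$. This proves the upper bounds in Theorem~\ref{th:minimax}.

For Theorem~\ref{th:exp} let $M^i_t:=\E[\partial_ig(S_1)S^i_1|\F_t]$. By
homogeneity we may assume $\mathcal G\le1$. For a basket we have
$\sum_i\|M^i_1\|_{L_2}\le\sqrt\e$, and we normalize this sum instead. Put
$A:=C(1)/\e$. Then $Q_t\le\e H_tAH_t$, so the delta hedge $\vartheta$ is admissible
and $\kappa_\la(\vartheta_I;Q_{t_I})\le\e\,\kappa_\la(H_{t_I}\vartheta_I;A)$. Write
\[
  H_{t_I}\vartheta_I=M_I+R_I,\qquad
  R^i_I:=\int_0^1\psi_I(t)M^i_t\Big(\frac{S^i_{t_I}}{S^i_t}-1\Big)\od t .
\]
For $t$ in the window of $I$, the last bracket has second moment at most
$\e^{2h}-1$ given $\F_t$. The conditional Minkowski inequality gives
$\E|R_I|_1^2\le ch^2$. By \eqref{eq:kappa} and Lemma~\ref{l:maurey},
\[
  \E\sum_{I\in\cD_j}\kappa_\la(R_I;A)\le c\min\{h,\,\la,\,d\la^2/h\}.
\]
The sum over $j$ is at most $c\la\log(2(d\wedge\la^{-1}))$. Hence
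$\Psi(\vartheta,\la)$ obeys the bounds of Proposition~\ref{p:mart}, and we conclude
as before. \qed

\subsection{Proof of Corollary \ref{cor:index} and of the lower bound in \eqref{eq:m1}}
In both cases $\vartheta=X\one/d$ and Theorem~\ref{th:tensor}(2) applies.

\emph{Step 1.} We show that, uniformly in $d$,
\begin{equation}\label{eq:gamma}
  V_{\rm sc}(X,\mu)\sim\min\{1,\mu^\gamma\},
\end{equation}
with $\gamma=1$ in case (1) and $\gamma=4/(2+\alpha)$ in case (2). By monotonicity
it suffices to consider small $\mu$. Let $T_I(r):=\int_r^\infty\psi_I(t)\od t$. This
is a tent of height $\sqrt h$ over the window of $I$, and
$\int T_I^2\od r=\frac23h^2$.

In case (1), $W:=\bar S$ is a standard Brownian motion and $X_t=u(t,W_t)$. The
function $u$ does not depend on $d$, is smooth for $t<1$, and has
$\partial_xu\not\equiv0$. The upper bound in \eqref{eq:gamma} follows from
\eqref{eq:scalar} and Proposition~\ref{p:mart}(1) in dimension one. If $I$ is not
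the first interval of its level, then $X_I=\int T_I(r)\partial_xu(r,W_r)\od W_r$.
So when $I$ shrinks to $t\in(0,1)$, the variable $X_I/h$ converges in law to
$\sqrt{2/3}\,\partial_xu(t,W_t)G$, with $G$ standard normal and independent of $W$.
By Fatou's lemma,
\[
  \liminf_{j\to\infty}\frac1h\,\E\sum_{I\in\cD_j}\min\{X_I^2,h^2\}
  \ge\int_0^1\E\min\big\{\tfrac23\partial_xu(t,W_t)^2G^2,1\big\}\od t>0 .
\]
Now \eqref{eq:scalar} gives the lower bound.

In case (2), $X_I=\int_0^1T_I\od\bar S$. Since $\alpha\ge1$, the L\'evy measure of
$\bar S$ lies between $\nu$ and $2\nu$. A symmetric infinitely divisible variable
$Y$ with L\'evy measure $\nu_Y$ and no Gaussian part satisfies
\[
  \E[Y^2\wedge1]\sim1\wedge b,\qquad b:=\int(z^2\wedge1)\,\nu_Y(\od z).
\]
Indeed, its characteristic exponent $q$ satisfies $0\le q\le2b$ on $[0,1]$ and
$\int_0^1q\sim b$, while $\E[Y^2\wedge1]\sim\int_0^1(1-\e^{-q})$. For $Y=X_I/\mu$
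this gives
\[
  \E\sum_{I\in\cD_j}\min\{X_I^2,\mu^2\}\sim
  \min\{\mu^2/h,\ h^{\alpha/2}\mu^{2-\alpha},\ h\}.
\]
Both the supremum and the sum over $j$ are of order $\mu^{4/(2+\alpha)}$, the main
term being $h\sim\mu^{2\alpha/(2+\alpha)}$. So \eqref{eq:scalar} gives
\eqref{eq:gamma}.

\emph{Step 2.} By \eqref{eq:i2},
$V(\vartheta,\la)\sim v(\la):=\sum_{k\le d}k^{-2}\min\{1,(k\la)^\gamma\}$. For
$\la\le1$ we have $v(\la)\sim\la\log(2(d\wedge\la^{-1}))$ in case (1), and
$v(\la)\sim\la^\gamma(d\wedge\la^{-1})^{\gamma-1}$ in case (2). Let $r_n$ be the
claimed rate and $\la_n:=r_n/\sqrt n$. Substitution shows $v(\la_n)\sim n\la_n^2$.
Also $v(a\la)\le a^\gamma v(\la)$ for $a\ge1$, and $\gamma<2$. So for a large
constant $a$,
\[
  V(\vartheta,a\la_n)<n(a\la_n)^2,\qquad V(\vartheta,\la_n/a)\ge2n(\la_n/a)^2 .
\]
By \eqref{eq:conv}, $r_n/a\le e_n\le ar_n$, which proves the corollary.

Case (1) with $g_0(x)=x^+$, after dividing $S$ by $\sqrt2$, gives the lower bound
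in \eqref{eq:m1}. \qed

\section{Markets indexed by the cube and the lower bounds in
\eqref{eq:m2} and \eqref{eq:m3}}\label{s:lower}

Both lower bounds use a basket whose weights are fixed only at maturity, as
functions of other assets.

\subsection{A duality lemma}
Let $Y$ be an $\R^k$-valued L\'evy martingale with $Y_0=0$ and covariance $\Id$.
Let $R$ be a positive semidefinite matrix with unit diagonal, indexed by
$\omega\in\{-1,1\}^k$. Let $B$ be a Brownian motion with covariance $R$,
independent of $Y$. Let $\phi:\R\to[-\frac12,\frac12]$ be smooth with bounded
derivative. Define probability vectors on the cube by
\[
  \pi_\omega(x):=\prod_{i=1}^k\frac{1+\omega_ix_i}2,\qquad
  f(y):=\pi\big(\phi(y_1),\dots,\phi(y_k)\big),\qquad M_t:=\E[f(Y_1)|\F_t].
\]
For vectors $z,p$ indexed by the cube, put
\[
  \Lambda(z):=\sup_y|\nabla_y\ip{f(y)}z|_2,\qquad
  |p|_*:=\sup\{\ip pv:|v|_R\le1\}.
\]

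\begin{lemm}\label{l:dual}
There is an absolute constant $c_0$ with the following property. For every
$\delta>0$ there are $d$ and $(S,g)\in\cM_d$, with $S$ continuous if $Y$ is, such
that
\begin{equation}\label{eq:dual}
  \E\sum_I\big(2\la\ip{p_I}{M_I}-\la^2|p_I|_*^2\big)
  \le c_0\Big(e_n(\vartheta^g)^2+\la^2n+k\,\p(\Lambda(B_1)\ge4)^{1/2}+\delta\Big).
\end{equation}
Here $n,\la>0$ are arbitrary, and $(p_I)$ is any finite family of random vectors
with $|p_I|_\infty\le1$ and $\E|p_I|_*^2<\infty$.
\end{lemm}

\begin{proof}
By scaling it suffices to construct assets of variance at most $2$ and a
$9$-Lipschitz payoff. We may work in the filtration generated by all processes
below, since this leaves $\vartheta^g$ unchanged and can only decrease $e_n$.

\emph{Step 1: the market.} It has two independent blocks. The first consists of the
assets $\ip uY$, where $u$ runs through a finite $\frac12$-net of the unit sphere of
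$\R^k$. Thus $|y|_2\le2\max_u|\ip uy|$. The second consists of
\[
  S^{\omega,l}:=B^\omega+B^{\omega,l},\qquad \omega\in\{-1,1\}^k,\quad 1\le l\le m,
\]
with further independent standard Brownian motions $B^{\omega,l}$. Put
$Z^\omega:=m^{-1}\sum_lS^{\omega,l}$. Then $Z_1\to B_1$ in probability as
$m\to\infty$.

\emph{Step 2: the payoff.} Let
\[
  g_1(y,z):=\inf_{\Lambda(z')\le4}\big\{\ip{f(y)}{z'}+|z-z'|_\infty\big\}.
\]
Since $|f|_1=1$, we have $g_1(y,z)=\ip{f(y)}z$ if $\Lambda(z)\le4$, and
$|g_1(y,z)|\le|z|_\infty$ always. Moreover
\[
  |g_1(y,z)-g_1(y',z')|\le4|y-y'|_2+|z-z'|_\infty .
\]
So $g_1(Y_1,Z_1)$ is a function of $S_1$ that is $9$-Lipschitz in the maximum norm
on the subspace where $S$ lives. Extend it to the whole space with the same constant
and mollify it, to get a smooth $g$. Put $\Xi:=g(S_1)-\ip{f(Y_1)}{Z_1}$. We have
$\E|Z_1|_\infty^4\le ck^2$, and $\Lambda$ is continuous. For a large $m\ge1/\delta$
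and a fine mollification, Cauchy--Schwarz gives
\[
  \E\,\Xi^2\le ck\,\p(\Lambda(B_1)\ge4)^{1/2}+\delta .
\]

Let $\vartheta'$ be the part of $\vartheta^g$ in the second block, and put
$\zeta^{\omega,l}:=M^\omega_-/m$. Then $\vartheta'-\zeta$ is the conditional
expectation of the gradient of $\Xi$ with respect to this block. The Clark--Ocone
formula, applied conditionally on $Y$, and Jensen's inequality give
$\|\vartheta'-\zeta\|^2\le\E\,\Xi^2$. The two blocks are orthogonal, so deleting the
first one increases neither error nor cost. By \eqref{eq:tri} and \eqref{eq:conv},
the functional $V$ of the second block satisfies
\begin{equation}\label{eq:block}
  V(\zeta,\la)\le2e_n(\vartheta^g)^2+2\la^2n+2\E\,\Xi^2 .
\end{equation}

\emph{Step 3: duality.} Let $\xi$ be a simple strategy in the second block. Put
$U:=\|\zeta-\xi\|^2+\la^2\E N(\xi)$ and $\bar\xi^\omega:=\sum_l\xi^{\omega,l}$. Then
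\[
  \|\zeta-\xi\|^2=\E\int_0^1\big(|M_t-\bar\xi_t|_R^2+|\zeta_t-\xi_t|_2^2\big)\od t .
\]
As $|\zeta|_2^2\le1/m\le\delta$, we get $\E\int_0^1|\xi_t|_2^2\od t\le2U+2\delta$.
For each $I$,
\[
  2\la\ip{p_I}{M_I}-\la^2|p_I|_*^2\le|M_I-\bar\xi_I|_R^2
  +2\la\sum_{\omega,l}|\xi^{\omega,l}_I| .
\]
Sum over $I$, and use Lemma~\ref{l:frame}(1) and (3) with $\tau=1$. This bounds the
left-hand side of \eqref{eq:dual} by $c(U+\delta)$. Take the infimum over $\xi$ and
apply \eqref{eq:block}.
\end{proof}

In both applications the coordinates of $Y$ are independent. Hence $M_t=\pi(x_t)$
with $x^i_t:=\E[\phi(Y^i_1)|\F_t]$. We omit the first interval of each level, so
that all windows lie in $[0,1]$.

\subsection{Proof of the lower bound in \eqref{eq:m3}}
Let $k=2^j$ be large. Let $Y^1,\dots,Y^k$ be independent compound Poisson processes
of rate one with symmetric jumps $\pm1$. Choose
\[
  \phi(y):=\tfrac12\cos(\pi y),\qquad R(\omega,\omega'):=\ip\omega{\omega'}/k .
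\]
We can write $B^\omega=\ip\omega W/\sqrt k$ with a standard Brownian motion $W$ in
$\R^k$. Then $\ip{f(y)}{B_1}=k^{-1/2}\sum_i\phi(y_i)W^i_1$, so
$\Lambda(B_1)\le\frac\pi2|W_1|_2/\sqrt k$. Gaussian concentration gives
$\p(\Lambda(B_1)\ge4)\le\e^{-k}$.

Here $x^i_t=\frac12\e^{-2(1-t)}(-1)^{Y^i_t}$. Fix $I\in\cD_j$, so that $h=1/k$. With
probability $h\e^{-2h}$, the process $Y^i$ jumps exactly once in the window of $I$,
and does so in its middle half. In that event
\[
  |x^i_I|\ge\tfrac12\e^{-2}\sqrt h-2h^{3/2}\ge\sqrt h/20 .
\]
These $k$ events are independent, so one of them occurs with probability at least
$1-\e^{-1/\e}>1/5$. Therefore $\E\max_i|x^i_I|\ge ak^{-1/2}$ with $a:=1/100$.

Let $i$ be a maximizing index and put
$p_I(\omega):=\operatorname{sgn}(x^i_I)\,\omega_i$. Then
$\ip{p_I}{M_I}=\max_i|x^i_I|$. Since
$|v|_R^2=k^{-1}\sum_i(\sum_\omega v_\omega\omega_i)^2$, we have $|p_I|_*^2\le k$.
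With $\la:=ak^{-3/2}$, each of the $k-1$ terms in \eqref{eq:dual} has mean at least
$a^2k^{-2}$. Hence
\[
  \frac{a^2}{2k}\le c_0\Big(e_n(\vartheta^g)^2+\frac{a^2n}{k^3}+k\e^{-k/2}+\delta\Big).
\]
Let $k$ be the least power of two above $c\sqrt n$, with $c$ large, and let $\delta$
be small. This gives $e_n(\vartheta^g)^2\ge a^2/(4c_0k)$, which is of order
$n^{-1/2}$. \qed

\subsection{Proof of the lower bound in \eqref{eq:m2}}
By monotonicity we may assume that $n$ is large. Put
\[
  L:=\lfloor\tfrac18\log n\rfloor,\qquad k:=L^2,\qquad\theta:=1/L .
\]
Let $Y$ be a standard Brownian motion in $\R^k$, and choose
\[
  \phi(y):=\tfrac12\sin y,\qquad
  R(\omega,\omega'):=\prod_{i=1}^k\frac{1+\theta\omega_i\omega'_i}{1+\theta}.
\]
Then $x^i_t=\frac12\e^{-(1-t)/2}\sin Y^i_t$.

\emph{Step 1: the exceptional probability.} For $x\in[-\frac12,\frac12]^k$, the
centred Gaussian variable $F(x):=\ip{\pi(x)}{B_1}$ has variance
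\[
  \prod_i\frac{1+\theta x_i^2}{1+\theta}\le\Big(1-\frac{3\theta}8\Big)^k\le\e^{-3L/8}.
\]
The function $F$ is affine in each variable. So $F^*:=\sup|F|$ is attained at one of
the $2^k$ vertices, and $|\partial_iF|\le2F^*$. Thus $\Lambda(B_1)\le\sqrt k\,F^*$ and
\[
  \p(\Lambda(B_1)\ge4)\le2^{k+1}\exp\big(-8\e^{3L/8}/k\big).
\]
In particular $k\,\p(\Lambda(B_1)\ge4)^{1/2}\le1/n$ for large $n$.

\emph{Step 2: the test vectors.} The vector $G:=Y_I/(\sqrt{2/3}\,h)$ is standard
Gaussian in $\R^k$. Put
\[
  p_I(\omega):=\sin(\theta\ip G\omega)
  =\operatorname{Im}\prod_i\big(\cos\theta G_i+\im\,\omega_i\sin\theta G_i\big).
\]
For $J\subseteq\{1,\dots,k\}$ let $\omega_J:=\prod_{i\in J}\omega_i$. Expanding $R$
gives
\[
  |v|_R^2=(1+\theta)^{-k}\sum_J\theta^{|J|}\Big(\sum_\omega v_\omega\omega_J\Big)^2 .
\]
So $p=\sum_Ja_J\omega_J$ satisfies $|p|_*^2\le(1+\theta)^k\sum_J\theta^{-|J|}a_J^2$.
For $p_I$ we have $|a_J|\le\prod_{i\in J}\theta|G_i|$. Therefore
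\begin{equation}\label{eq:pnorm}
  \E|p_I|_*^2\le(1+\theta)^k\,\E\prod_i(1+\theta G_i^2)=(1+\theta)^{2k}\le\e^{2L}.
\end{equation}

\emph{Step 3: the pairing.} Let $\rho(t):=\E[G_1Y^1_t]$. The variable $G_1$ depends
only on the increments of $Y^1$ in the window of $I$. So $|\rho(t)|\le\sqrt{2h}$ on
this window. Also $\int\psi_I\rho\,\od t=\sqrt{2/3}\,h$. A Gaussian computation gives
\[
  \E[\sin(\theta G_1)\sin Y^1_t]=\e^{-(\theta^2+t)/2}\sinh(\theta\rho(t)).
\]
By independence of the coordinates and $k\theta^2=1$,
\begin{align*}
  \E\ip{p_I}{M_t}
  &=\operatorname{Im}\big(\E[\cos\theta G_1+\im\,x^1_t\sin\theta G_1]\big)^k
  =\e^{-1/2}\operatorname{Im}\Big(1+\frac{\im}{2\sqrt\e}\sinh(\theta\rho(t))\Big)^k\\
  &=\frac{L\rho(t)}{2\e}+O(L^3h^{3/2})\qquad\text{if }L^2h\le1 .
\end{align*}
Integrate against $\psi_I$ and use $\int|\psi_I|\od t=2\sqrt h$. For $h\le\e^{-L}$
and large $L$ we obtain
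\begin{equation}\label{eq:pair}
  \E\ip{p_I}{M_I}=\frac{\sqrt{2/3}}{2\e}\,Lh+O(L^3h^2)\ge\frac{Lh}{10}.
\end{equation}

\emph{Step 4: summation.} Take $\la:=L^2/(40c_0n)$. For large $n$ we have
$\la\le n^{-1/2}\le\e^{-4L}$. We use all levels with $\e^{-2L}\le h\le\e^{-L}$. There
are at least $L$ of them, and each contributes at least $1/(2h)$ intervals. By
\eqref{eq:pnorm} and \eqref{eq:pair}, each term in \eqref{eq:dual} has mean at least
$\la h(L/5-1)\ge\la hL/10$. With $\delta=1/n$ we get
\[
  \frac{\la L^2}{20}\le c_0\,e_n(\vartheta^g)^2+\frac{\la L^2}{40}+\frac{2c_0}n .
\]
Hence $e_n(\vartheta^g)^2\ge L^4/(cn)$ for large $n$. This completes the proof of
Theorem~\ref{th:minimax}. \qed

\appendix

\section{A causal expansion of Haar type}\label{s:app}

A Haar coefficient is known only at the end of the interval on which it is used, so
the Haar expansion does not produce predictable strategies. The following variant
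does. Define $\psi_I$ as before for all dyadic intervals of $\R$. For
$I=(kh,(k+1)h]\in\cD$ put
\[
  \chi_I:=\begin{cases}
    -2\psi_{I+2h}-\psi_{I+3h}&\text{if $k$ is even},\\
    -\psi_{I+2h}-\psi_{I+3h}-\frac12\psi_{I+4h}&\text{if $k$ is odd}.
  \end{cases}
\]
On the four intervals $I+h,\dots,I+4h$, the function $\sqrt h\,\chi_I$ takes the
values $(2,-1,-1,0)$ if $k$ is even and $(1,0,-\frac12,-\frac12)$ if $k$ is odd. It
vanishes elsewhere.

For $f\in L_2((0,1];\R^d)$ and $h=2^{-j}$, let $a_k$ be the mean of $f$ over
$I_k:=(kh,(k+1)h]$, so that $a_k=0$ for $k<0$. Define the extrapolation $P_jf$ on
$(0,1]$ by
\[
  P_jf:=2a_{k-1}-a_{k-2}\quad\text{on }I_k .
\]

\begin{lemm}\label{l:frame}
Let $A$ be positive semidefinite and $f\in L_2((0,1];\R^d)$.
\begin{enumerate}[\rm(1)]
\item For every finitely supported family $(y_I)$ in $\R^d$,
\[
  \sum_{I\in\cD}|f_I|_A^2\le c\int_0^1|f|_A^2\od t,\qquad
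  \int\Big|\sum_Iy_I\chi_I\Big|_A^2\od t\le c\sum_I|y_I|_A^2 .
\]
\item On $(0,1]$ we have $P_mf=\sum_{j=1}^m\sum_{I\in\cD_j}f_I\chi_I$. Moreover
$\int_0^1|P_mf|_A^2\od t\le9\int_0^1|f|_A^2\od t$, and $P_mf\to f$ in $L_2$.
\item If $f$ is a scalar step function, $\tau\in(0,1]$ and $\mu>0$, then
\[
  \mu^{2-\tau}\sum_{I\in\cD}|f_I|^\tau\le c(\tau)\Big(\int_0^1f^2\od t+\mu^2N(f)\Big).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(1) After diagonalizing $A$ it suffices to treat the scalar case. Let $I,J$ be dyadic
intervals with $|I|\le|J|$. Since $\psi_I$ has mean zero, $\int\psi_I\psi_J=0$ unless
the midpoint of the window of $I$ is one of the three jump points of $\psi_J$. So each
$\psi_I$ is orthogonal to all but at most three functions of any given level. In all
cases $|\int\psi_I\psi_J|\le2(|I|/|J|)^{1/2}$. The Gram matrix of $(\psi_I)$ therefore
has absolute row sums at most $6\sum_{l\in\mathbb Z}2^{-|l|/2}$. By Schur's test it is
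bounded on $\ell_2$. This gives the first inequality, and the second with $\psi_I$ in
place of $\chi_I$. The definition of $\chi_I$ then gives the second.

(2) Fix $j\ge1$ and put $\delta_k:=a_k-a_{k-1}=h^{-1/2}f_{I_k}$. On
$I_{2l}\cup I_{2l+1}$ we have
$P_{j-1}f=a_{2l-1}+a_{2l-2}-\frac12(a_{2l-3}+a_{2l-4})$. Hence
\[
  P_jf-P_{j-1}f=\begin{cases}
    \delta_{2l-1}-\delta_{2l-2}-\frac12\delta_{2l-3}&\text{on }I_{2l},\\
    2\delta_{2l}-\delta_{2l-2}-\frac12\delta_{2l-3}&\text{on }I_{2l+1}.
  \end{cases}
\]
Collecting the terms that contain a given $\delta_k$ shows that
$P_jf-P_{j-1}f=\sum_{I\in\cD_j}f_I\chi_I$. As $P_0f=0$, the expansion follows. The
other claims hold because $P_m$ is dyadic averaging followed by twice the shift by $h$
minus the shift by $2h$. Averaging and shifts are contractions that converge strongly
to the identity.

(3) Write $f=\sum_qb_q1_{J_q}$ with at most $N(f)$ disjoint intervals $J_q$. For an
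interval $J$, at most four coefficients $(1_J)_I$ on each level are non-zero, and each
has modulus at most $\min\{h^{1/2},|J|h^{-1/2}\}$. Summing two geometric series gives
$\sum_I|(1_J)_I|^\tau\le c(\tau)|J|^{\tau/2}$. Since $\tau\le1$,
\[
  \mu^{2-\tau}\sum_I|f_I|^\tau\le c(\tau)\sum_q\mu^{2-\tau}(b_q^2|J_q|)^{\tau/2}
  \le c(\tau)\sum_q\big(b_q^2|J_q|+\mu^2\big).\qedhere
\]
\end{proof}

\end{document}
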